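\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SaS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\begin{center}
{\Large Sharp mixing rates and the Bernoulli property\\[1mm] for STIT tessellations}
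\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
For a homogeneous STIT tessellation of $\RR^\ell$, $\ell\ge2$, at time $t$, we determine how strongly a window of size $a$ depends on the exterior of a surrounding window of size $b$. Uniformly in $t>0$ and $0<a<b$, the $\alpha$- and $\beta$-mixing coefficients have order $at/(1+bt)$, and the maximal correlation has order $\sqrt{(1+at)/(1+bt)}$. The $\varphi$-mixing coefficient always equals one. Moreover, the tessellation is a factor of a Poisson process, hence Bernoulli, but it has no finitary coding. These results sharpen the tail triviality theorem and the $\beta$-mixing bound of Mart\'inez and Nagel.
\end{abstract}

Keywords: Stochastic geometry; STIT tessellation; Mixing coefficients; Maximal correlation; Bernoulli shift

AMS subject classification: 60D05, 60J75, 37A25, 37A35

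\section{Introduction}

The STIT process $Y=(Y_t:t>0)$, introduced by Nagel and Weiss \cite{nw}, is a process of tessellations of $\RR^\ell$ in which the cells are divided, independently of each other, by random hyperplanes. Each $Y_t$ is stationary in space. Facets that are created early are very large, so distant parts of $Y_t$ are dependent. We assume $\ell\ge2$ throughout, and we describe the model in Section \ref{model}.

\medskip

Lachi\`eze-Rey \cite{lr} proved that $Y_t$ is mixing. For the events that $Y_t$ avoids two compact sets at distance $h$, he bounded the covariance by $O(1/h)$. Another proof of mixing is due to Deu{\ss} and Th\"ale \cite{dt}. Mart\'inez and Nagel \cite{mn14} proved that a fixed window is almost independent, in the sense of $\alpha$-mixing, of the exterior of a suitable larger window. From this they deduced that the tail $\sigma$-algebra is trivial.

\medskip

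The best rate known to us is in their later paper \cite{mn16}. It concerns the coefficient $\beta(a,b)$ between $[-a,a]^\ell$ and the complement of $[-b,b]^\ell$, as defined by Heinrich \cite{hein}. Under an additional assumption on the directions of the hyperplanes, they showed that $\beta(a,b)=O(b^{-\eta})$ for each $\eta<1$, with $a$ and $t$ fixed. In \cite{mn16b} they used this to bound the variance of spatial averages.

\medskip

In Section \ref{coeff} we recall the classical mixing coefficients, and in Section \ref{main} we state our results. Theorem \ref{rates} gives matching upper and lower bounds for $\alpha$, $\beta$ and the maximal correlation $\rho$. They hold for all times and all sizes of the two windows, without the additional assumption. In particular, $Y_t$ is $\rho$-mixing. Theorem \ref{phi} shows that it is neither $\varphi$-mixing nor $\psi$-mixing. Theorem \ref{bern} states that the translations act on $Y_t$ as a Bernoulli system. The Bernoulli property obtained in \cite{mn12} is a different one: it concerns the renormalized process in time.

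\medskip

The proofs are in Sections \ref{proofrates}--\ref{proofbern}. The upper bounds use the idea of encapsulation from \cite{mn14} and a martingale formula for covariances. Martingale formulas were applied to additive functionals of STIT tessellations by Schreiber and Th\"ale \cite{st}. The main new estimate is a reverse Poincar\'e inequality for the division process, which controls all square integrable functionals at once. We end with a comparison with Poisson hyperplane tessellations.

\section{The STIT model}\label{model}

\subsection{The division process}

Write $H(u,r)=\{x:\langle x,u\rangle=r\}$ for $u\in\SaS^{\ell-1}$ and $r\in\RR$, and write $[K]$ for the set of hyperplanes that meet $K$. As in \cite{mn14}, we fix a non-zero, locally finite, translation invariant measure $\Lambda$ on the hyperplanes, and we assume that no line is parallel to all hyperplanes of its support.

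After a linear change of time, $\Lambda$ is the image of $\theta(\dd u)\,\dd r$ under $(u,r)\mapsto H(u,r)$. Here $\theta$ is an even probability measure that is not concentrated on a great subsphere; see \cite[Theorem 4.4.1]{sw}. So $\Lambda$ has no atoms. For a compact convex set $K$, the number $\Lambda([K])$ is the $\theta$-mean of the widths of $K$. Hence
\begin{equation}\label{width}
c_0\diam K\le\Lambda([K])\le\diam K,\qquad
c_0=\min_{|v|=1}\int|\langle u,v\rangle|\,\theta(\dd u)>0 .
\end{equation}

A {\em window} is a compact convex polytope with interior points. Let $y$ be a tessellation of a window $V$ into $|y|<\infty$ such polytopes, its cells. For $C\in y$ and $H\in[C]$, let $y^{C,H}$ arise from $y$ by dividing $C$ along $H$. The STIT process in $V$ is the Markov process that jumps from $y$ to $y^{C,H}$ at rate $\Lambda(\dd H)$, for each $C\in y$. Different cells thus evolve independently. Unless stated otherwise, the process starts from $\{V\}$. We denote its semigroup by $(P_r)$, without indicating the window.

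The total jump rate is $\zeta(y)=\sum_{C\in y}\Lambda([C])\le|y|\Lambda([V])$. By comparison with a Yule process, there is no explosion, and
\begin{equation}\label{yule}
\text{the mean number of cells at time $s$, starting from $y$, is at most }|y|\,\e^{s\Lambda([V])}.
\end{equation}

\subsection{Consistency and iteration}\label{consist}

Let $K$ be a compact convex subset of a cell. A hyperplane $H\in[K]$ divides $K$ at rate $\Lambda(\dd H)$, whatever the cell is. This has the following standard consequences; see \cite{nw}.

\medskip

\noindent$\bullet$ If $W\subseteq V$ is a window, the process in $V$ started from $y$ induces on $W$ the STIT process started from the induced tessellation $y\wedge W$. We call this {\em consistency}.

\medskip

\noindent$\bullet$ The set $K$ stays undivided for a time $s$ with probability $\e^{-s\Lambda([K])}$. If $K$ is a segment, the number of its divisions during that time is Poisson with mean $s\Lambda([K])$.

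\medskip

By consistency there is a process $Y$ of tessellations of $\RR^\ell$ such that $Y\wedge V$ is the STIT process in $V$ for every window $V$. The law $\bP^t$ of $Y_t$ is translation invariant, and $tY_t$ has the law of $Y_1$. The cell of $Y_t$ that contains the origin, its {\em zero cell}, is distributed as the zero cell of a Poisson hyperplane process with intensity $t\Lambda$. Finally, the {\em iteration property} holds: if each cell of $Y_t$ is subdivided by its own independent copy of $Y_s$, the result has law $\bP^{t+s}$.

\section{The space of tessellations and the mixing coefficients}\label{coeff}

Let $\T$ be the standard Borel space of tessellations of $\RR^\ell$ (see \cite[Chapter 10]{sw}), and let $\partial T$ be the union of the cell boundaries of $T\in\T$. For $A\subseteq\RR^\ell$, let $\cB(\T_A)$ be generated by the events $\{\partial T\cap K=\emptyset\}$ with $K\subseteq A$ compact. For a window $W$ this is, up to $\bP^t$-null sets, the $\sigma$-algebra generated by $T\wedge W$. The tail $\sigma$-algebra is the intersection of $\cB(\T_{W^c})$ over all windows $W$.

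\medskip

For two $\sigma$-algebras $\cA,\cB$ under a probability measure $\bP$, put
\begin{align*}
\alpha(\cA,\cB)&=\sup|\bP(\cD\cap\cE)-\bP(\cD)\bP(\cE)|,\\
\beta(\cA,\cB)&=\tfrac12\sup\sum_{i,j}|\bP(\cD_i\cap\cE_j)-\bP(\cD_i)\bP(\cE_j)|,\\
\rho(\cA,\cB)&=\sup|\Cov(f,g)|\big/\sqrt{\Var f\,\Var g},\\
\varphi(\cA,\cB)&=\sup|\bP(\cE\,|\,\cD)-\bP(\cE)|,\\
\psi(\cA,\cB)&=\sup|\bP(\cE\,|\,\cD)/\bP(\cE)-1|.
\end{align*}
The suprema are over events $\cD\in\cA$ and $\cE\in\cB$ of positive probability, over finite partitions $(\cD_i)\subseteq\cA$ and $(\cE_j)\subseteq\cB$, and over non-constant square integrable functions $f$ and $g$ that are $\cA$- and $\cB$-measurable, respectively. See \cite{brad} for a survey.

We will use that $\alpha\le\beta\le1$, and that $|\Cov(f,g)|\le4\alpha$ if $|f|,|g|\le1$. By approximation, bounded functions suffice in the definition of $\rho$. Also, $\beta$ and $\rho$ are continuous along increasing sequences of $\sigma$-algebras.

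\medskip

For windows $W'\subset\Int W$ we write $\alpha_t(W',W)$, $\beta_t(W',W)$ and $\rho_t(W',W)$ for the coefficients of the pair $\cB(\T_{W'})$, $\cB(\T_{W^c})$ under $\bP^t$. In this notation, tail triviality is derived in \cite{mn14} from the statement that $\inf_W\alpha_t(W',W)=0$ for every $W'$.

\section{Main results}\label{main}

\begin{theorem}\label{rates}
Let $t>0$, let $W'\subset\Int W$ be windows, and put
\[
a=\diam W',\qquad b=a+\dist(W',W^c).
\]
There is a constant $\chi<\infty$, depending only on $\Lambda$, such that
\begin{equation}\label{upper}
\alpha_t(W',W)\le\beta_t(W',W)\le\chi\,\frac{at}{1+bt},\qquad
\rho_t(W',W)^2\le\chi\,\frac{1+at}{1+bt}.
\end{equation}
Let $\kappa>0$ be such that $W'$ contains a ball of radius $\kappa a$. There is a constant $c>0$, depending only on $\Lambda$ and $\kappa$, such that
\begin{equation}\label{lower}
\alpha_t(W',W)\ge c\,\frac{at}{1+bt},\qquad
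\rho_t(W',W)^2\ge c\,\frac{1+at}{1+bt}.
\end{equation}
\end{theorem}

The dependence of $c$ on the shape parameter $\kappa$ cannot be removed; see Remark \ref{shape}. For concentric cubes, the quantities $a$ and $b$ of the theorem are comparable to the two side lengths. This gives the following statement, in which $\asymp$ means that the ratio lies between two positive constants depending only on $\Lambda$.

\begin{corollary}\label{cubes}
For $W'=[-a,a]^\ell$ and $W=[-b,b]^\ell$, with any $0<a<b$ and $t>0$,
\[
\alpha_t(W',W)\asymp\beta_t(W',W)\asymp\frac{at}{1+bt},\qquad
\rho_t(W',W)\asymp\sqrt{\frac{1+at}{1+bt}} .
\]
\end{corollary}

So the exponent $\eta<1$ of \cite{mn16} can be replaced by $1$, and by nothing larger. Moreover, for fixed $t$ and $L>1$, the coefficient $\beta(a,La)$ stays away from zero as $a\to\infty$. Hence there is no bound $\beta(a,b)\le\beta^*(b-a)$, valid for all $b\ge La$, with a function $\beta^*$ that tends to zero. Bounds of this kind belong to the stronger notion of $\beta$-mixing in \cite{hls}, which was left open for STIT tessellations in \cite{mn16}.

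\medskip

The two remaining coefficients do not decay at all.

\begin{theorem}\label{phi}
Let $t>0$, let $W'\subset\Int W$ be windows, and put $\cA=\cB(\T_{W'})$ and $\cB=\cB(\T_{W^c})$. Under $\bP^t$ we have $\varphi(\cA,\cB)=\varphi(\cB,\cA)=1$ and $\psi(\cA,\cB)=\infty$.
\end{theorem}

The estimates behind Theorem \ref{rates} also give the optimal speed in the mean ergodic theorem. Put $Q=[0,1]^\ell$.

\begin{proposition}\label{variance}
Let $f\in L^2(\bP^t)$ be $\cB(\T_Q)$-measurable. For $n\ge2$,
\[
\Var\Big(n^{-\ell}\sum_{z\in\{0,\dots,n-1\}^\ell}f(Y_t-z)\Big)\le
\chi_t\,\Var f(Y_t)\cdot
\begin{cases}n^{-2}\log n,&\ell=2,\\ n^{-2},&\ell\ge3,\end{cases}
\]
where $\chi_t$ depends only on $\Lambda$ and $t$.
\end{proposition}

The general bound in \cite{mn16b} is $O(n^{-\eta\delta/(2+\delta)})$ for $\eta<1$, and it requires a moment of order $2+\delta$. The orders in Proposition \ref{variance} are attained by the total surface area of the isotropic model \cite{st}.

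\medskip

Our last result strengthens mixing in another direction. Let $(\xi_z:z\in\ZZ^\ell)$ be i.i.d., and let $Y_t$ be a measurable function of $\xi$ that commutes with integer translations. Such a coding is {\em finitary} if almost surely there is an $n$ such that the observed values $(\xi_z:|z|_\infty\le n)$ determine $Y_t\wedge Q$.

\begin{theorem}\label{bern}
Let $t>0$. There are a stationary marked Poisson process $\omega$ on $\RR^\ell$, with a $\sigma$-finite mark measure, and a measurable map $\Psi$ such that $\Psi(\omega)$ has law $\bP^t$ and
\[
\Psi(\omega+h)=\Psi(\omega)+h\quad\text{a.s., for every }h\in\RR^\ell .
\]
Consequently, the action of $\ZZ^\ell$ on $(\T,\bP^t)$ is isomorphic to a Bernoulli shift. However, $Y_t$ has no finitary coding by an i.i.d.\ field.
\end{theorem}

\section{Proof of Theorem \ref{rates}}\label{proofrates}

The constants $\chi$ and $c$ may change from line to line, with the dependence stated in the theorem. We denote by $B(x,r)$ the closed ball with centre $x$ and radius $r$.

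\subsection{A covariance identity}

For a bounded measurable function $f$ of the tessellations of a window, put
\[
\nabla_rf(y;C,H)=P_rf(y^{C,H})-P_rf(y),\qquad
\Gamma_rf(y)=\sum_{C\in y}\int_{[C]}\nabla_rf(y;C,H)^2\,\Lambda(\dd H).
\]

\begin{lemma}\label{cov}
Let $Z$ be the STIT process in a window $V$. For bounded measurable $f$ and $g$,
\begin{equation}\label{covid}
\Cov(f(Z_t),g(Z_t))=\int_0^t\EE\sum_{C\in Z_s}\int_{[C]}
(\nabla_{t-s}f\cdot\nabla_{t-s}g)(Z_s;C,H)\,\Lambda(\dd H)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The process $M^f_s=P_{t-s}f(Z_s)$ is a bounded martingale that runs from $\EE f(Z_t)$ to $f(Z_t)$. By the backward equation, $r\mapsto P_rf(y)$ is Lipschitz for each $y$. So $M^f$ has paths of finite variation, and it jumps only at the division times. When $H$ divides $C$ at time $s$, the jump is $\nabla_{t-s}f(Z_{s-};C,H)$. The covariance therefore equals $\EE\sum_{s\le t}\Delta M^f_s\,\Delta M^g_s$. The number of divisions is integrable by (\ref{yule}), and passing to the compensator gives (\ref{covid}).
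\end{proof}

Two observations localize this identity.

\medskip

\noindent(L1) Suppose $f$ depends only on $y\wedge W'$, where $W'\subseteq V$ is a window. By consistency, $\nabla_rf(y;C,H)$ vanishes unless $H$ divides $C\cap W'$. In that case it equals $\nabla_rf(y\wedge W';C\cap W',H)$, computed for the process in $W'$.

\medskip

\noindent(L2) Suppose $g$ depends only on $\partial y\cap A$, where $A\subset\Int V$. Since the cells evolve independently, $\nabla_rg(y;C,H)=0$ whenever $C\cap A=\emptyset$.

\subsection{Encapsulation}

In \cite{mn14} a window is enclosed in a small cell before it is divided for the first time. We need a version that holds conditionally on the tessellation inside the window, however complicated that tessellation is.

\medskip

For every unit vector $v$, the support of $\theta$ contains some $u$ with $\langle u,v\rangle>0$. By continuity and compactness, there are $\eta\in(0,1)$ and open sets $U_1,\dots,U_m\subset\SaS^{\ell-1}$ of positive $\theta$-measure with the following property: for every unit vector $v$ there is an $i$ such that $\langle u,v\rangle\ge\eta$ for all $u\in U_i$. For $d>0$ put
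\[
G_i(d)=\{H(u,r):u\in U_i,\ \eta d/2<r<\eta d\}.
\]
Then $\Lambda(G_i(d))\ge c_1d$, where $c_1=\frac\eta2\min_i\theta(U_i)$. If $H(u_i,r_i)\in G_i(d)$ for $i=1,\dots,m$, with parameters as in the definition, then
\begin{equation}\label{box}
\bigcap_{i=1}^m\{x:\langle x,u_i\rangle\le r_i\}\subset\Int B(0,d).
\end{equation}
Indeed, a point $x$ of the intersection satisfies $\eta|x|\le\langle x,u_i\rangle<\eta d$ for some $i$. We fix $M=2/c_1$, and note that $M\ge2/\eta$.

\begin{lemma}\label{encaps}
Let $W'$ be a window of diameter $a$ with $0\in W'$, and put $X_s=Y_s\wedge W'$. For $D\in X_s$, let $\widehat D$ be the cell of $Y_s$ that contains $D$. If $d\ge Ma$, then for every $D\in X_s$,
\[
\PP\big(\widehat D\not\subset\Int B(0,d)\,\big|\,X_s\big)\le m\,\e^{-c_1ds}.
\]
\end{lemma}

\begin{proof}
Take a window $V$ that contains $B(0,d)$. We construct $Y\wedge V$ in two stages. First run the STIT process $X$ in $W'$. Given $X$, assign to each cell $D$ that ever occurs in $X$, with life interval $J_D$, an independent Poisson process on $([V]\setminus[D])\times J_D$ with intensity $\Lambda(\dd H)\,\dd s$.

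During $J_D$, the current cell of $V$ that contains $D$ is divided by those hyperplanes of this Poisson process that meet it. At the end of $J_D$, it is divided by the hyperplane that divides $D$ in $X$. Cells that are split off from $W'$ evolve as independent STIT processes. In this construction each cell $C$ is divided by $H\in[C]$ at rate $\Lambda(\dd H)$. So we obtain the STIT process in $V$, and it induces $X$ on $W'$.

Now condition on $X$ and fix $D\in X_s$. The life intervals of $D$ and of its ancestors cover $[0,s]$ without overlap. Hence the hyperplanes that are assigned to these cells up to time $s$, and that miss $W'$, form a Poisson process on $[V]\setminus[W']$ with intensity $s\Lambda$. For each of them, $\widehat D\cap V$ lies on the same side as $W'$.

Since $a\le\eta d/2$, we have $G_i(d)\subset[V]\setminus[W']$. With probability at least $1-m\,\e^{-c_1ds}$, each $G_i(d)$ contains a hyperplane of the Poisson process. Then $\widehat D\cap V\subset\Int B(0,d)$ by (\ref{box}), and by convexity the same holds for $\widehat D$.
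\end{proof}

\subsection{A reverse Poincar\'e inequality}

The next lemma bounds the effect of one early division by the variance of the final state. For inequalities of this type for diffusions, see \cite{bgl}. It is essential here that the constant does not depend on $y$.

\begin{lemma}\label{reverse}
Let $W'$ be a window of diameter $a$. For every tessellation $y$ of $W'$, every $r>0$ and every bounded measurable $f$,
\[
\Gamma_rf(y)\le13\Big(a+\frac1r\Big)\Big(P_rf^2(y)-(P_rf(y))^2\Big).
\]
\end{lemma}

\begin{proof}
Put $h=\min\{r,1/a\}$, so that $1/h\le a+1/r$.

\smallskip

{\em Step 1: one cell.} Let $D\subseteq W'$ be a window. We first prove the inequality for the process in $D$ and $y=\{D\}$. Subtracting a constant, we may assume $P_rf(\{D\})=0$.

Fix a hyperplane $H$ that divides $D$, and let $y_H$ be the resulting tessellation with two cells. Let $Z$ be the process started from $y_H$, and let $N$ be the number of its divisions in $[0,h]$. Since $h\Lambda([D])\le1$, relation (\ref{yule}) gives $\EE(N+1)\le2\e-1$. For measurable $F\ge0$ and $\sigma\in(0,1]$ we claim that
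\begin{equation}\label{squeeze}
\EE F(Z_{\sigma h})\ge\EE\big(\sigma^NF(Z_h)\big).
\end{equation}
A path $(z_s)$ on $[0,h]$ with $n$ divisions is specified by the times $s_1<\dots<s_n$ and by the sequence of divided cells and dividing hyperplanes. Take Lebesgue measure for the times, counting measure for the cells and $\Lambda$ for the hyperplanes. With respect to these measures the path has density $\exp(-\int_0^h\zeta(z_s)\,\dd s)$.

Multiplying all times by $\sigma$ maps the paths on $[0,h]$ bijectively to the paths on $[0,\sigma h]$, and it preserves the final tessellation. The Jacobian is $\sigma^n$. The exponent is multiplied by $\sigma$, which can only increase the density. This proves (\ref{squeeze}).

Let $g=P_{r-h}f$. Jensen's inequality and (\ref{squeeze}) give, for $0\le s<h$,
\[
P_{r-s}f^2(y_H)\ge\EE\,g(Z_{h-s})^2\ge\EE\big((1-s/h)^Ng(Z_h)^2\big).
\]
We integrate over $s$ and apply the Cauchy--Schwarz inequality:
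\[
\int_0^hP_{r-s}f^2(y_H)\,\dd s\ge h\,\EE\frac{g(Z_h)^2}{N+1}
\ge h\,\frac{(\EE g(Z_h))^2}{\EE(N+1)}\ge\frac{h}{2\e-1}\,(P_rf(y_H))^2 .
\]
Decomposing at the first division of $D$, we obtain
\[
P_rf^2(\{D\})\ge\int_0^h\e^{-s\Lambda([D])}\int_{[D]}P_{r-s}f^2(y_H)\,\Lambda(\dd H)\,\dd s
\ge\frac{h}{\e(2\e-1)}\,\Gamma_rf(\{D\}).
\]
Since $\e(2\e-1)<13$, the case of one cell follows.

\smallskip

{\em Step 2: several cells.} Let $y=\{D_1,\dots,D_k\}$. Starting from $y$, the state at time $r$ consists of independent tessellations $Z^1,\dots,Z^k$ of these cells. Let $f_i$ be the function of the $i$-th tessellation obtained from $f$ by integrating out all the others. Then
\[
\nabla_rf(y;D_i,H)=\nabla_rf_i(\{D_i\};D_i,H).
\]
So Step 1 gives $\Gamma_rf(y)\le\frac{13}{h}\sum_i\Var f_i(Z^i)$. The variables $f_i(Z^i)-P_rf(y)$ are the orthogonal projections of $f(Z^1,\dots,Z^k)-P_rf(y)$ onto mutually orthogonal subspaces of $L^2$. Hence $\sum_i\Var f_i(Z^i)\le\Var f(Z^1,\dots,Z^k)$.
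\end{proof}

Let $X=Y\wedge W'$ and put $\gamma_f(s)=\EE\,\Gamma_{t-s}f(X_s)$. The mean of a conditional variance is at most the variance. So Lemmas \ref{cov} and \ref{reverse} give
\[
\int_0^t\gamma_f(s)\,\dd s=\Var f(X_t),\qquad
\gamma_f(s)\le13\Big(a+\frac1{t-s}\Big)\Var f(X_t).
\]
We use the second relation on $(0,t/2)$ and the first on $(t/2,t)$. For every non-increasing function $q\ge0$ this yields
\begin{equation}\label{weighted}
\int_0^tq(s)\gamma_f(s)\,\dd s\le
\Big(13\Big(a+\frac2t\Big)\int_0^{t/2}q(s)\,\dd s+q(t/2)\Big)\Var f(X_t).
\end{equation}

\subsection{The upper bounds}

We may assume $0\in W'$. Put $d=\dist(W',W^c)$, so that $b=a+d$. By continuity of $\beta$ and $\rho$, it suffices to prove (\ref{upper}) with $W^c$ replaced by a bounded subset $A$ of $W^c$. We apply Lemma \ref{cov} in a window that contains $W'\cup A$ in its interior.

The set $A$ misses $\Int B(0,d)$. By Lemma \ref{encaps}, every $D\in X_s$ satisfies
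\begin{equation}\label{defq}
\PP(\widehat D\cap A\ne\emptyset\,|\,X_s)\le q(s):=
\begin{cases}m\,\e^{-c_1ds},&d\ge Ma,\\ 1,&d<Ma.\end{cases}
\end{equation}

{\em The bound for $\beta$.} Let $(\cD_i)\subset\cB(\T_{W'})$ and $(\cE_j)\subset\cB(\T_A)$ be finite partitions. Since $P_r$ is a probability kernel, $\sum_i|\nabla_r\ind_{\cD_i}|\le2$ and $\sum_j|\nabla_r\ind_{\cE_j}|\le2$. We apply (\ref{covid}) to each pair $\ind_{\cD_i},\ind_{\cE_j}$ and add the absolute values. By (L1), (L2), (\ref{defq}), (\ref{width}) and (\ref{yule}),
\begin{equation}\label{betabound}
\beta\le2\int_0^t\EE\sum_{D\in X_s}\Lambda([D])\,\ind\{\widehat D\cap A\ne\emptyset\}\,\dd s
\le2a\int_0^tq(s)\,\e^{as}\,\dd s .
\end{equation}
If $d\ge Ma$, then $a\le c_1d/2$ and $b\le2d$. So $\beta\le\chi a\min\{t,1/d\}\le\chi at/(1+bt)$. If $d<Ma$, then
\[
\beta\le\min\{1,2(\e^{at}-1)\}\le\chi\,\frac{at}{1+at}.
\]
This suffices because $b\le(M+1)a$.

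\medskip

{\em The bound for $\rho$.} If $d<Ma$, then $(1+at)/(1+bt)\ge1/(M+1)$, and there is nothing to prove. Let $d\ge Ma$. Let $f$ be a bounded function of the tessellation of $W'$, and let $g$ be bounded and $\cB(\T_A)$-measurable.

By (L2), we may multiply $\nabla_{t-s}f$ in (\ref{covid}) by $\ind\{C\cap A\ne\emptyset\}$. Then we apply the Cauchy--Schwarz inequality to the whole integral. By Lemma \ref{cov}, the integral of $(\nabla_{t-s}g)^2$ is $\Var g$. By (L1), $\nabla_{t-s}f$ depends only on $X_s$, the cell $D=C\cap W'$ and $H$. Therefore
\begin{align*}
\Cov(f,g)^2&\le\Var g\int_0^t\EE\sum_{D\in X_s}\ind\{\widehat D\cap A\ne\emptyset\}
\int_{[D]}\nabla_{t-s}f(X_s;D,H)^2\,\Lambda(\dd H)\,\dd s\\
&\le\Var g\int_0^tq(s)\gamma_f(s)\,\dd s .
\end{align*}
Now (\ref{weighted}) gives
\[
\rho^2\le\frac{13m}{c_1d}\Big(a+\frac2t\Big)+m\,\e^{-c_1dt/2}\le\chi\,\frac{1+at}{dt}.
\]
Together with $\rho\le1$ and $b\le2d$, this proves (\ref{upper}). \qed

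\begin{proof}[Proof of Proposition \ref{variance}]
By truncation we may assume that $f$ is bounded. Put $f_z(T)=f(T-z)$, and apply Lemma \ref{cov} to $\sum_zf_z$ in a large window.

By (L1), $\nabla_rf_z(y;C,H)$ vanishes unless $H\cap C$ meets $Q+z$. This happens for at most $\nu(C)=\chi(1+\min\{n,\diam C\})^{\ell-1}$ of the indices $z$. Hence
\[
\Big(\sum_z\nabla_rf_z\Big)^2\le\nu(C)\sum_z(\nabla_rf_z)^2 .
\]
Lemma \ref{encaps} with $W'=Q$, used for all $d\ge M\sqrt\ell$, gives
\[
\EE(\nu(\widehat D)\,|\,X_s)\le\chi\,q_n(s),\qquad q_n(s)=\min\{n,1+1/s\}^{\ell-1}.
\]
By stationarity, $\Var\sum_zf_z(Y_t)\le\chi n^\ell\int_0^tq_n(s)\gamma_f(s)\,\dd s$. We apply (\ref{weighted}) and divide by $n^{2\ell}$. The result follows because $\int_0^{t/2}q_n(s)\,\dd s$ is $O(\log n)$ for $\ell=2$ and $O(n^{\ell-2})$ for $\ell\ge3$.
\end{proof}

\subsection{The lower bounds}\label{lowersec}

We will show that one facet can be recognized both in $W'$ and in $W^c$. First we choose where to look for it. Let $K_1=B(x_1,r_1)\subseteq W'$ with $r_1=\kappa a$. Note that $r_1\le b/2$.

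\begin{lemma}\label{balls}
There are a ball $K_2=B(x_2,r_2)\subset W^c$, with $r_2=b$ and $|x_2-x_1|\le\chi b$, and a Borel set $G$ of hyperplanes, with $cr_1\le\Lambda(G)\le r_1$, such that every $H\in G$ meets $B(x_i,r_i/2)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Take a point of $\partial W$ nearest to $W'$, and an outer unit normal $v$ of $W$ at that point. The point is within distance $b$ of $x_1$. So $\{x:\langle x-x_1,v\rangle>b\}\subset W^c$.

Fix two linearly independent vectors $u_1,u_2$ in the support of $\theta$. There is a $c_2>0$, independent of $v$, such that for $j=1$ or $j=2$ the projection of $v$ onto $u_j^\perp$ has length at least $c_2$. Let $w$ be the unit vector in the direction of that projection. Then $\langle w,u_j\rangle=0$ and $\langle w,v\rangle\ge c_2$. Put
\[
x_2=x_1+\frac{3b}{c_2}\,w,\qquad
G=\Big\{H(u,r):|u-u_j|<\frac{c_2}{12},\ |r-\langle x_1,u\rangle|\le\frac{r_1}2\Big\}.
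\]
Since $\langle x_2-x_1,v\rangle\ge3b$, we have $B(x_2,b)\subset W^c$. Each $H\in G$ is within distance $r_1/2$ of $x_1$, and within distance $r_1/2+b/4\le b/2$ of $x_2$. The lower bound for $\Lambda(G)$ holds because $u_j$ is in the support of $\theta$. The upper bound follows from (\ref{width}).
\end{proof}

For $i=1,2$ define the random set
\[
\Xi_i=\{H\in G:H\cap K_i\subseteq\partial Y_t\},
\]
which is $\cB(\T_{K_i})$-measurable. Fix a window $V$ with $K_1\cup K_2\subset\Int V$ and $\Lambda([V])\le\chi b$.

Almost surely, different divisions in $V$ use different hyperplanes. So $H\in G$ belongs to $\Xi_i$ exactly when, at some time $s\le t$, it divides a cell that contains $H\cap K_i$. The set $H\cap K_i$ is an $(\ell-1)$-dimensional ball of diameter at least $\sqrt3\,r_i$. Hence $\Lambda([H\cap K_i])\ge c_0r_i$. For every Borel set $G'\subseteq G$, Section \ref{consist} now gives
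\begin{equation}\label{intens}
\EE|\Xi_i\cap G'|=\int_{G'}\int_0^t\e^{-s\Lambda([H\cap K_i])}\,\dd s\,\Lambda(\dd H)
\le\Lambda(G')\min\Big\{t,\frac1{c_0r_i}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{sizes}
\EE|\Xi_1|\le\chi\,\frac{at}{1+at},\qquad\EE|\Xi_2|\le\chi\,\frac{at}{1+bt}.
\end{equation}
Let $\mu_i$ be the uniform distribution on $\Xi_i$, with $\mu_i=0$ if $\Xi_i$ is empty. Put
\[
J=\EE\sum_H\mu_1(\{H\})\,\mu_2(\{H\}).
\]

\begin{lemma}\label{overlap}
We have $J\ge c\,at/(1+bt)$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the event that the first division of $V$ occurs by time $t$ and uses a hyperplane of $G$. Then
\[
\PP(\Omega_0)=\Lambda(G)\,\frac{1-\e^{-t\Lambda([V])}}{\Lambda([V])}
\ge\frac{t\Lambda(G)}{1+t\Lambda([V])}\ge c\,\frac{at}{1+bt}.
\]
On $\Omega_0$ this hyperplane belongs to $\Xi_1\cap\Xi_2$.

Condition on the first division, and let $H\in G$ be another hyperplane. The set $H\cap K_i$ is either already divided, or it stays undivided for a further time $s$ with probability $\e^{-s\Lambda([H\cap K_i])}$. As in (\ref{intens}), it follows that
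\[
\EE\big(|\Xi_i|\,\big|\,\Omega_0\big)\le1+\frac{\Lambda(G)}{c_0r_i}\le1+\frac1{c_0}.
\]
The function $(x,x')\mapsto1/(xx')$ is convex on $(0,\infty)^2$. So Jensen's inequality gives
\[
J\ge\PP(\Omega_0)\,\EE\Big(\frac1{|\Xi_1|\,|\Xi_2|}\,\Big|\,\Omega_0\Big)\ge\frac{\PP(\Omega_0)}{(1+1/c_0)^2}.\qedhere
\]
\end{proof}

It remains to turn this coincidence into a covariance. Let $\delta>0$, and partition $G$ into Borel sets $G^1,\dots,G^n$ of $\Lambda$-measure at most $\delta$. For signs $\varepsilon_1,\dots,\varepsilon_n\in\{-1,1\}$ put
\[
f_i=\sum_{p=1}^n\varepsilon_p\,\mu_i(G^p),\qquad i=1,2 .
\]
Then $f_i$ is $\cB(\T_{K_i})$-measurable, and $|f_i|\le\ind\{\Xi_i\ne\emptyset\}$. The average of $\Cov(f_1,f_2)$ over all choices of the signs is
\[
\sum_p\EE\big(\mu_1(G^p)\mu_2(G^p)\big)-\sum_p\EE\mu_1(G^p)\,\EE\mu_2(G^p)\ \ge\ J-t\delta .
\]
Here we used $\EE\mu_1(G^p)\le t\delta$, which follows from (\ref{intens}), and $\sum_p\EE\mu_2(G^p)\le1$. So some choice of signs gives $\Cov(f_1,f_2)\ge J-t\delta$. Also $\Var f_i\le\EE|\Xi_i|$. Letting $\delta\to0$, we get
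\[
4\,\alpha_t(W',W)\ge J,\qquad
\rho_t(W',W)^2\ge\frac{J^2}{\EE|\Xi_1|\;\EE|\Xi_2|}.
\]
Lemma \ref{overlap} and (\ref{sizes}) now give (\ref{lower}). This completes the proof of Theorem \ref{rates}. \qed

\begin{remark}\label{shape}
Let $\ell=2$ and $t=1$, and let $\theta$ be uniform on the four axis directions. Take $W'=[-\epsilon,\epsilon]\times[-1,1]$ and $W=[-R,R]\times[-R,2]$. As $\epsilon\to0$ and $R\to\infty$, we have $a\to2$ and $b\to3$.

Suppose a cell leaves $W$ only through the upper side. By consistency, dividing it by a horizontal line that meets $W'$ has no effect on the law in $W^c$. So for such cells only the vertical lines through $W'$ need to be counted in (\ref{betabound}), and they have measure $\epsilon$. By Lemma \ref{encaps}, the contribution of the other cells tends to zero as $R\to\infty$. Thus $\beta_1(W',W)\to0$, and the lower bound for $\alpha$ must depend on $\kappa$.
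\end{remark}

\section{Proof of Theorem \ref{phi}}\label{proofphi}

We keep the notation of Section \ref{lowersec}. The idea is that a facet to which very many other facets are attached must be old, and therefore large.

Let $\{i,j\}=\{1,2\}$, and choose $G'\subseteq G$ with small measure $\Lambda(G')=\epsilon>0$. The event $\cE=\{\Xi_j\cap G'\ne\emptyset\}$ satisfies $\PP(\cE)\le\epsilon t$ by (\ref{intens}).

For $H\in G'$ choose, in a measurable way, a segment $I_H\subset H\cap\Int K_i$ with $\Lambda([I_H])=c_0r_i$. This is possible by (\ref{width}). Let $N(H)+2$ be the number of cells of $Y_t$ that meet $I_H$ in a segment of positive length. The event
\[
\cD_n=\{N(H)=n\text{ for some }H\in\Xi_i\cap G'\}
\]
is determined by the tessellation in $K_i$.

Suppose that $H$ divides, at time $s$, a cell containing $H\cap K_i$. Then $I_H$ lies in both new cells, and they subdivide it independently. So, given the past, $N(H)$ is Poisson with mean $2c_0r_i(t-s)$. Let $p_n(s)$ be the probability that this Poisson variable equals $n$.

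If the first division of $V$ uses a hyperplane $H\in G'$, occurs by time $t$ and has $N(H)=n$, then $\cD_n\cap\cE$ occurs. On $\cD_n\setminus\cE$, a hyperplane as in the definition of $\cD_n$ is used in a division that is not the first one. Consequently,
\begin{align*}
\PP(\cD_n\cap\cE)&\ge\epsilon\int_0^t\e^{-s\Lambda([V])}p_n(s)\,\dd s>0,\\
\PP(\cD_n\setminus\cE)&\le\epsilon\int_0^t\big(1-\e^{-s\Lambda([V])}\big)p_n(s)\,\dd s .
\end{align*}
As a function of $s$, $p_n(s)$ is proportional to $(t-s)^n\e^{2c_0r_is}$. After normalization, the measures $p_n(s)\,\dd s$ on $[0,t]$ therefore converge weakly to the point mass at $0$. Hence $\PP(\cE\,|\,\cD_n)\to1$. This gives $\varphi\ge1-\epsilon t$ for both orders of the $\sigma$-algebras, and $\psi\ge1/(\epsilon t)-1$. Let $\epsilon\to0$. \qed

\section{Proof of Theorem \ref{bern}}\label{proofbern}

We use coupling from the past, in the spirit of Propp and Wilson \cite{pw}, with logarithmic time. The rule by which a cell selects its randomness is the familiar coupling of samples through a common Poisson process; see, e.g., \cite{as}.

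\medskip

{\em The recursion.} Put $t_k=2^kt$ for integers $k\le0$. For $k<0$, let $\omega_k$ be independent Poisson processes on $\RR^\ell\times(0,\infty)\times\T$ with intensities $\dd x\,\dd v\,\bP^{t_k}(\dd R)$. Translations act on the coordinate $x$ only. Together these processes form a stationary marked Poisson process $\omega$.

Call a point $(x,v,R)$ of $\omega_k$ the {\em leader} of a cell $C$ if it has the smallest $v$ among the points with $x\in\Int C$. For $T\in\T$, let $F(T,\omega_k)$ be obtained by subdividing each cell of $T$ by the tessellation $R+x$ of its leader. The map $F$ commutes with translations.

For fixed $T$, the tessellations $R+x$ of different cells are independent, and by stationarity each has law $\bP^{t_k}$. Suppose that $T$ has law $\bP^{t_k}$ and is independent of $\omega_k$. By the iteration property, $F(T,\omega_k)$ then has law $\bP^{t_{k+1}}$.

Kolmogorov's extension theorem now provides tessellations $T_k$, $k\le0$, on the same space as $\omega$, such that $T_k$ has law $\bP^{t_k}$ and
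\[
T_{k+1}=F(T_k,\omega_k),\qquad
\big(T_k,(\omega_j)_{j<k}\big)\text{ is independent of }(\omega_j)_{j\ge k}.
\]
The joint law of $\omega$ and $(T_k)$ is translation invariant. We must show that $T_0$ is a function of $\omega$.

\medskip

{\em Coalescence.} Given $\omega$, let $(T'_k)$ be a conditionally independent copy of $(T_k)$. It satisfies the same recursion. The conditional law of $T_k$ given $\omega$ depends only on $(\omega_j)_{j<k}$. So the pair $(T_k,T'_k)$ is independent of $\omega_k$.

Let $C_k$ and $C'_k$ be the zero cells of $T_k$ and $T'_k$, and put $p_k=\PP(C_k\ne C'_k)$. Equal cells have the same leader. Thus $C_k=C'_k$ implies $C_{k+1}=C'_{k+1}$.

Fix $\delta\in(0,1)$. Call $k$ {\em good} if both $C_k$ and $C'_k$ contain $B(0,\delta/t_k)$ and are contained in $B(0,1/(\delta t_k))$. By scaling, the probability that $k$ is not good has a bound $\epsilon(\delta)$ that does not depend on $k$ and tends to zero with $\delta$.

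Condition on $(T_k,T'_k)$ and suppose that $k$ is good. Among the points of $\omega_k$ with $x$ in the larger ball, take the one with the smallest $v$. With probability $\delta^{2\ell}$ it lies in the smaller ball, and then it is the leader of both $C_k$ and $C'_k$. Independently of its location, the zero cell of its tessellation $R+x$ is contained in the smaller ball with probability
\[
\pi(\delta)=\PP\big(\text{the zero cell of $Y_1$ is contained in }B(0,\delta)\big).
\]
This probability is positive, by (\ref{box}) and the Poisson description of the zero cell. If both events occur, then $C_{k+1}$ and $C'_{k+1}$ are both equal to the zero cell of $R+x$. With $\tau=\delta^{2\ell}\pi(\delta)>0$, we obtain
\[
p_{k+1}\le p_k-\tau\,\big(p_k-\epsilon(\delta)\big),\qquad k<0 .
\]
Iterating gives $p_0\le\epsilon(\delta)+(1-\tau)^n$ for every $n$. Letting $n\to\infty$ and then $\delta\to0$, we find $p_0=0$.

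By stationarity, the cells of $T_0$ and $T'_0$ agree almost surely at every rational point. Hence $T_0=T'_0$ almost surely. So the conditional law of $T_0$ given $\omega$ is a point mass, that is, $T_0=\Psi(\omega)$ for a measurable $\Psi$. Since $(\omega+h,T_0+h)$ has the same law as $(\omega,T_0)$, we get $\Psi(\omega+h)=\Psi(\omega)+h$ almost surely.

The restrictions of $\omega$ to the unit cubes of $\ZZ^\ell$ are i.i.d., so $\omega$ is a Bernoulli shift under $\ZZ^\ell$. Every non-trivial factor of a Bernoulli shift of $\ZZ^\ell$, of finite or infinite entropy, is isomorphic to a Bernoulli shift \cite{ow}. This proves the second assertion.

\medskip

{\em No finitary coding.} The obstruction is one of large deviations, as in van den Berg and Steif \cite{bs}. Suppose there is a finitary coding by $(\xi_z)$. Then there are an $n$ and an event of probability $p>0$, depending only on $(\xi_z:|z|_\infty\le n)$, on which $Q$ is almost surely divided. The translates of this event by $(2n+1)\ZZ^\ell$ are independent. For $L=(2n+1)k$, it follows that
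\[
\e^{-tL\Lambda([Q])}=\PP\big([0,L]^\ell\text{ is undivided in }Y_t\big)\le(1-p)^{k^\ell}.
\]
Since $\ell\ge2$, this is false for large $k$. \qed

\section{Comparison with Poisson hyperplane tessellations}

Consider the tessellation generated by a Poisson hyperplane process with intensity $t\Lambda$. As observed in \cite{mn14}, all its hyperplanes can be recovered from the exterior of any window. So $\cB(\T_{W'})\subseteq\cB(\T_{W^c})$ up to null sets. The only atom of $\cB(\T_{W'})$ is the event that $W'$ is undivided. Hence, for every $W$,
\[
\rho^{\rm PHT}=1,\qquad
\beta^{\rm PHT}=1-\e^{-2t\Lambda([W'])}\asymp\frac{at}{1+at}.
\]
For windows $W'$ of a fixed shape, Theorem \ref{rates} therefore says that both $\beta$ and $\rho^2$ for STIT are, up to constants, their Poisson counterparts multiplied by $(1+at)/(1+bt)$. The two models have dependence of the same order up to the distance $\max\{a,1/t\}$. Beyond that distance the dependence decays for STIT, while it stays constant for the Poisson hyperplanes.

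\medskip

Our estimates determine orders of magnitude and not asymptotic constants. In particular, we have not shown that $b\,\beta(a,b)$ converges as $b\to\infty$.

\end{document}
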